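\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Infinitely Many Moduli of Stability\\ without Renormalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hazard, Martens and Tresser proved that the area-contracting H\'enon-like maps with zero topological entropy have infinitely many moduli of stability. Their proof rests on renormalisation theory. We give an elementary one. We write down a map $(x,y)\mapsto(f(x)-by,x)$, with $f$ affine on three intervals, whose perturbations have any given number of saddle connections with independent Palis invariants. A Lyapunov function shows that the entropy is zero. The example lies in the interior of the set of zero entropy maps, and a variant of it lies on the boundary of chaos.
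\end{abstract}

\section{Introduction}

We give a short proof of the main theorem of Hazard, Martens and Tresser~\cite{HMT}, in the following form.

\begin{thm}[Infinitely many moduli at zero entropy]\label{thm:main}
For each $b\in(0,1/100]$ there is a $C^\infty$ H\'enon-like map $F_0(x,y)=(f_0(x)-by,x)$, with zero topological entropy, that has the following property. Given any family of area-contracting embeddings with finitely many parameters, every $C^\infty$-neighbourhood of $F_0$ contains an area-contracting H\'enon-like map with zero entropy that is topologically conjugate to no member of the family.

Hence, in each class $C^r$, $3\le r\le\infty$, and for each bound on the thickness, the area-contracting H\'enon-like maps with zero entropy have infinitely many moduli, and no family with finitely many parameters exhausts their topological types.
\end{thm}

The terms are recalled in Section~\ref{sect:prelim}. As in the introduction of~\cite{HMT}, families are of class $C^1$, and a map has \emph{infinitely many moduli} if no family with finitely many parameters contains all the topological types that occur near it.

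The moduli in question go back to Palis~\cite{Palis}. When the unstable manifold of a saddle $p$ is tangent to the stable manifold of a saddle $q$, the ratio
\begin{equation}\label{eq:palis}
P(p,q)=\frac{\log\lambda(p)}{\log\mu(q)}
\end{equation}
is preserved by topological conjugacies. Here $\lambda<1<\mu$ are the absolute values of the eigenvalues. De Melo and van Strien~\cite{dMvS} later determined which $\Omega$-stable surface diffeomorphisms have finitely many moduli. Their criterion fails if two invariant manifolds share an arc, so it has long been known that simple recurrence is compatible with infinitely many moduli. The problem is to produce them within the H\'enon-like maps.

In~\cite{HMT} this is done by finding, for each $d$, a family in which $d$ Palis invariants vary independently, and then counting dimensions. We keep this plan. The tangencies of~\cite{HMT} are found at deep levels of infinitely renormalisable maps. This takes the asymptotic formula of de Carvalho, Lyubich and Martens~\cite{dCLM}, the topological invariance of the average Jacobian~\cite{LM}, estimates on the parameter derivatives of multipliers, an induction over levels, and $d$ further parameters to keep the tangencies from breaking.

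We replace all of these by one observation. The map $(x,y)\mapsto((1+b)x-by,x)$ has a line of fixed points, whose stable manifolds are the lines $x-by=\mathrm{const}$. Adding a function of $x-by$ to the first coordinate turns $d$ of these points into saddles with prescribed unstable eigenvalues, \emph{without moving their stable manifolds}. It is then enough to lay an unstable manifold along $d$ parallel lines, like a staircase. All the saddles are fixed points, and all the manifolds involved are given by formulas.

The example also settles a question left open in~\cite[Q4]{HMT}, where a negative answer was conjectured:

\medskip
\noindent\emph{{\bf Q:} Can a uniformly area-contracting embedding of the disk have infinitely many moduli, while all nearby embeddings have zero entropy?}
\medskip

\noindent The map $F_0$ shows that it can. We also give examples on the boundary of chaos, and polynomial examples all of whose periodic orbits are hyperbolic. The intermediate results of~\cite{HMT} locate tangency families in two particular spaces: the infinitely renormalisable maps, and the maps holomorphic on a fixed bidisk. Their main theorem does not refer to these spaces, and we neither use nor reprove those results.

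Three of our tools are borrowed. The Lyapunov function is the energy of Polyak's heavy ball method in optimisation~\cite{Polyak,ZK}. Defining $f$ so that a given curve has a prescribed image is a device familiar from McMillan's area-preserving maps~\cite{McM}. The proof that~\eqref{eq:palis} is invariant is the usual comparison of escape times~\cite{Palis,dM}. We include it because a map conjugate to ours is not known in advance to have hyperbolic fixed points.

Section~\ref{sect:prelim} contains the definitions, the criterion for zero entropy and the invariance of~\eqref{eq:palis}. Section~\ref{sect:main} contains the construction and the proof of Theorem~\ref{thm:main}, with the dimension count deferred to Appendix~\ref{sect:full}. The further examples are in Section~\ref{sect:compl}, on which the theorem does not depend.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notations and Conventions}

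Let $B=[0,1]^2$. An \emph{area-contracting embedding} is a $C^2$-embedding $G\colon B\to\RR^2$ with $0<|\det DG|<1$. A \emph{$k$-parameter family} of them is a collection $G_a$, with $a$ in an open subset of $\RR^k$, such that $G_a(z)$ and $DG_a(z)$ are $C^1$ functions of $(a,z)$. Every $C^1$-family of $C^2$ maps has this regularity. A \emph{conjugacy} from $F\colon B\to B$ to $G$ is a homeomorphism $H$ of $B$ with $H\circ F=G\circ H$.

At a fixed point $o$ we write $\lambda(o)\le\mu(o)$ for the absolute values of the eigenvalues. We call $o$ a \emph{saddle} if it is interior to $B$ and $\lambda(o)<1<\mu(o)$.

\subsection{H\'enon-like Maps}

Let $3\le r\le\infty$. Following~\cite{HMT}, a $C^r$ map $f\colon[0,1]\to[0,1]$ is \emph{unimodal} if it has exactly one critical point $c$, which is a nondegenerate interior maximum, and exactly one expanding fixed point in $(0,1)$.\footnote{In~\cite{HMT}, $|f(c)-c|$ is also required to exceed an unspecified constant. In Section~\ref{sect:main} this distance is $0.3$, whatever $b$ is. Compressing the construction into a shorter interval $[0,c]$ gives any larger value below $1$.} The space $\HH^r(\bar\e)$ of \emph{H\'enon-like maps of thickness $\bar\e$} consists of the $C^r$-embeddings of $B$ of the form
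\[
F_\phi(x,y)=(\phi(x,y),x),\qquad \phi(x,y)=f(x)-\e(x,y),
\]
where $f$ is unimodal, $\e\ge0$, $\e(x,0)=0$ and $|\e|_{C^r}\le\bar\e$. The Jacobian of $F_\phi$ is $-\partial_y\phi$. If it is positive then $F_\phi$ is automatically an embedding, and $\phi(x,0)-\phi(x,y)\ge0$.

\subsection{A Criterion for Zero Entropy}

\begin{lem}\label{lem:entropy}
Let $I$ be a compact interval, and let $\phi\in C^1(I^2)$ satisfy
\[
|\partial_y\phi|\le\tfrac18,\qquad \tfrac{d}{dx}\,\phi(x,x)\ge-\tfrac12 .
\]
Then a forward orbit of $F_\phi$ that stays in $I^2$ accumulates only at fixed points. If $F_\phi(I^2)\subset I^2$, then $F_\phi$ has zero topological entropy.
\end{lem}

\begin{proof}
Write the orbit as $(x_n,x_{n-1})$ and put $v_n=x_{n+1}-x_n$. Let $V$ be a primitive of $x-\phi(x,x)$. Then $V''\le\frac32$, and
\[
|v_n+V'(x_n)|=|\phi(x_n,x_{n-1})-\phi(x_n,x_n)|\le\tfrac18|v_{n-1}|.
\]
By Taylor's formula,
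\begin{align*}
V(x_{n+1})-V(x_n)&\le V'(x_n)v_n+\tfrac34v_n^2\\
&\le-\tfrac14v_n^2+\tfrac18|v_nv_{n-1}|\le-\tfrac3{16}v_n^2+\tfrac1{16}v_{n-1}^2 .
\end{align*}
So the bounded sequence $E_n=V(x_n)+\frac1{16}v_{n-1}^2$ satisfies $E_{n+1}\le E_n-\frac18v_n^2$. Hence $v_n\to0$, which is the first assertion. In particular all recurrent points are fixed. By Poincar\'e recurrence every invariant probability measure is then carried by the fixed points, and the variational principle gives the second assertion.
\end{proof}

\subsection{Saddle Connections}

\begin{defn}
A saddle $p$ is \emph{connected} to a saddle $q$ if $W^u(p)$ and $W^s(q)$ have a subarc in common.
\end{defn}

We use the centre manifold theorem in the following form~\cite[Theorem III.7]{Shub}. Let $o$ be a fixed point of a $C^2$ local diffeomorphism of the plane, with $\lambda(o)<1\le\mu(o)$. Then $o$ is interior to two $C^1$ arcs. The \emph{stable arc} is tangent to the eigenline of $\lambda(o)$, and is contracted into itself. The \emph{centre-unstable arc} is tangent to the eigenline of $\mu(o)$, and contains every point whose backward orbit stays close enough to $o$.

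\begin{prop}[Invariance of the Palis ratio]\label{prop:palis}
Let $H$ be a conjugacy between area-contracting embeddings $F$ and $G$, and denote images under $H$ by primes. If the saddle $p$ of $F$ is connected to the saddle $q$, then
\[
\frac{\log\mu(q')}{\log\mu(q)}=\frac{\log\lambda(p')}{\log\lambda(p)}>0 .
\]
In particular $q'$ is a saddle of $G$.
\end{prop}

\begin{proof}
Like $p$ and $q$, the points $p'$ and $q'$ are not Lyapunov stable. So $\mu\ge1$ at both, and $\lambda<1$ because $G$ contracts area.

Let $\Gamma$ be a short local stable manifold of $q$. A short piece of the stable arc of $q'$ is carried by $H^{-1}$ into $\Gamma$, and hence onto a neighbourhood of $q$ in $\Gamma$. After shortening $\Gamma$, we conclude that $\Gamma'$ is a $C^1$ arc tangent to the eigenline of $\lambda(q')$. Likewise, $H$ carries a short local unstable manifold of $p$ into the centre-unstable arc of $p'$. Its image is therefore a $C^1$ arc tangent to the eigenline of $\mu(p')$.

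Let $A$ be a subarc of $W^s(q)$ and $z$ an interior point of $A$. We claim that
\begin{equation}\label{eq:exponent}
\lim_{w\to z,\ w\notin A}\ \frac{\log\dist(w',A')}{\log\dist(w,A)}=\frac{\log\mu(q')}{\log\mu(q)} .
\end{equation}
In a $C^1$ chart where $\Gamma$ is an axis, one sees that $\dist(F(v),\Gamma)/\dist(v,\Gamma)\to\mu(q)$ as $v\to q$ off $\Gamma$. The same holds for $G$, $\Gamma'$ and $\mu(q')$. Given $\eta>0$, let $N$ be a closed square centred at $q$ in Hartman--Grobman coordinates. Take it so small that these two quotients are within a factor $e^{\eta}$ of their limits, on $N\setminus\Gamma$ and $N'\setminus\Gamma'$ respectively.

Applying a fixed iterate changes the distances in~\eqref{eq:exponent} by bounded factors, which does not affect the limit. So we may assume that $z$ is interior to $N$ and that $A=\Gamma$. Let $n=n(w)$ be the first time at which the orbit of $w$ leaves $N$. Then $n\to\infty$ as $w\to z$. Moreover $F^n(w)$ lies in $F(N)\setminus\operatorname{int}N$, a compact set disjoint from $\Gamma$. Thus $\dist(F^n(w),\Gamma)$ and $\dist(G^n(w'),\Gamma')$ are bounded away from zero and infinity, and
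\begin{align*}
|\log\dist(w,\Gamma)+n\log\mu(q)|&\le\eta n+C,\\
|\log\dist(w',\Gamma')+n\log\mu(q')|&\le\eta n+C,
\end{align*}
with $C$ independent of $w$. Letting $w\to z$ and then $\eta\to0$ proves~\eqref{eq:exponent}.

If $A$ is a subarc of $W^u(p)$, the same argument for $F^{-1}$ and $G^{-1}$ shows that the limit in~\eqref{eq:exponent} is $\log\lambda(p')/\log\lambda(p)$, which is positive. Now take for $A$ a common subarc.
\end{proof}

\section{The Main Construction}\label{sect:main}

There are two steps.
\begin{enumerate}
\item[(A)] We define $F_0$ and check that the nearby maps $F_\phi$ are H\'enon-like with zero entropy.
\item[(B)] For each $d$ we perturb $F_0$ so that one saddle is connected to $d$ others, whose unstable eigenvalues are free parameters.
\end{enumerate}

\subsection{Construction of the Initial Map}\label{subsect:initial}

Fix $0<b\le1/100$, and put $\ell(x)=(x+0.1)/2$ and $u_0=0.4-0.2b$. We prescribe $f_0$ near three intervals:
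\begin{equation}\label{eq:f0}
f_0(x)=
\begin{cases}
2x-0.1+b\,\ell(x)&\text{near } I_1=[0.1,\,0.2],\\
u_0+bx+b\,\ell(x)&\text{near } I_2=[0.25,\,0.3],\\
(1+b)x&\text{near } I_3=[0.4,\,0.5].
\end{cases}
\end{equation}
The three slopes are positive. The values at the six endpoints are
\[
0.1+0.1b,\quad 0.3+0.15b,\quad 0.4+0.225b,\quad 0.4+0.3b,\quad 0.4+0.4b,\quad 0.5+0.5b .
\]
They increase, and each lies above the diagonal. So $f_0$ extends to a $C^\infty$ function on $[0,1]$ such that
\begin{enumerate}
\item $f_0(0)=0.02$, and $f_0'>0$ on $[0,0.6)$;
\item $f_0(0.6)=0.9$, $f_0''(0.6)<0$, and $-\frac14<f_0'<0$ on $(0.6,1]$;
\item over $[0,0.6]$ the graph meets the diagonal exactly twice, both times transversally and over $(0,0.1)$.
\end{enumerate}
Then $f_0$ has three fixed points. The middle one is expanding and the other two are attracting, so $f_0$ is unimodal. Put $\phi_0(x,y)=f_0(x)-by$ and $F_0=F_{\phi_0}$.

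\begin{lem}\label{lem:open}
If $\phi\in C^r(B)$ is sufficiently $C^2$-close to $\phi_0$, then $F_\phi$ is an area-contracting H\'enon-like map of $B$ into itself, with zero entropy.
\end{lem}

\begin{proof}
The critical point of $f_0$ is nondegenerate and its fixed points are hyperbolic, so $\phi(\cdot,0)$ is unimodal. The function $\phi_0$ takes values in $[0.01,0.9]$, and satisfies
\[
0<-\partial_y\phi_0<\tfrac18,\qquad \tfrac{d}{dx}\,\phi_0(x,x)>-\tfrac12 .
\]
Hence $\phi$ takes values in $(0,1)$ and satisfies the same inequalities. Apply Lemma~\ref{lem:entropy}.
\end{proof}

\subsection{Construction of the Tangency Family}\label{subsect:family}

Fix $d\ge1$. Choose disjoint compact intervals $J_1,\dots,J_d$ in the interior of $I_2$. Let $\sigma$ be a $C^\infty$ function, supported in the interior of $I_2$, that equals $j$ on $J_j$. Let $0<\delta<1/(100d)$ and put $u_j=u_0+j\delta$. Let $h_j$ be a $C^\infty$ function, supported within $\delta/2$ of $u_j$, with $h_j(u)=u-u_j$ near $u_j$. For $t\in(0,\tau)^d$ define $F_t=F_{\phi_t}$ by
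\begin{equation}\label{eq:family}
\phi_t(x,y)=f_0(x)-by+\delta\sigma(x)+\sum_{j=1}^d t_j\,h_j(x-by).
\end{equation}
Taking first $\delta$ and then $\tau$ small, we can place the whole family in any given $C^\infty$-neighbourhood of $F_0$. In particular we may assume that Lemma~\ref{lem:open} applies to it.

\begin{prop}\label{prop:family}
The map $F_t$ has saddles $p,q_1,\dots,q_d$, with $p$ connected to each $q_j$, and
\[
\lambda(p)=b/2,\qquad \mu(q_j)=1+t_j .
\]
\end{prop}

\begin{proof}
We use the coordinates $(u,y)$, where $u=x-by$. The $h_j$ are supported in $(0.39,0.42)$, so the sum in~\eqref{eq:family} vanishes where $x\le0.35$. We take the three lines of~\eqref{eq:f0} in turn.

For $x$ near $I_1$ we have $F_t(x,\ell(x))=(2x-0.1,x)$. Thus $F_t$ preserves the line $y=\ell(x)$ there, and doubles distances along it from the fixed point $p=(0.1,0.1)$. The Jacobian is $b$, so $p$ is a saddle with eigenvalues $2$ and $b/2$. Its unstable manifold contains the segment
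\[
U=\{(x,\ell(x)):0.1\le x\le0.3\}.
\]

For $x\in I_2$ we have $F_t(x,\ell(x))=(u_0+bx+\delta\sigma(x),x)$. Hence $W^u(p)$ contains the staircase
\begin{equation}\label{eq:stairs}
u=u_0+\delta\sigma(y),\qquad y\in I_2 .
\end{equation}

For $x\in I_3$ and $u$ near $u_j$ we have $\phi_t=bx+u+t_j(u-u_j)$. There $F_t$ is the affine map
\[
(u,y)\longmapsto\bigl(u_j+(1+t_j)(u-u_j),\ u+by\bigr).
\]
Put $y_j=u_j/(1-b)$, which lies in $(0.4,0.5)$, and consider the segment
\[
S_j=\{u=u_j,\ 0.25\le y\le y_j\}.
\]
On $S_j$ the coordinate $x=u_j+by$ lies between $0.4+0.05b$ and $y_j$, so the affine formula holds near $S_j$. Therefore the endpoint $q_j$ of $S_j$, where $x=y=y_j$, is a saddle with eigenvalues $1+t_j$ and $b$, and $S_j\subset W^s(q_j)$. The part of~\eqref{eq:stairs} over $J_j$ is a subarc of $S_j$.
\end{proof}

The $d$ Palis invariants $P(p,q_j)=\log(b/2)/\log(1+t_j)$ can thus be prescribed independently.

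\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose given a $k$-parameter family $G_a$ and a neighbourhood of $F_0$. Take $d=k+2$ and construct the family $F_t$ in that neighbourhood. By Lemma~\ref{lem:open}, $F_0$ and all the $F_t$ are area-contracting H\'enon-like maps with zero entropy. By Proposition~\ref{prop:family} and Theorem~\ref{thm:nofull}, if $F_t$ is conjugate to some $G_a$ then the vector
\[
(\log(1+t_1),\dots,\log(1+t_d))
\]
lies in a fixed set of Lebesgue measure zero. So for almost every $t$ the map $F_t$ is conjugate to no $G_a$.

Finally, the function $\e$ associated with $F_t$ is as $C^\infty$-close to $by$ as we wish. Taking $b$ small therefore places all these maps in any given $\HH^r(\bar\e)$.
\end{proof}

\section{Complements}\label{sect:compl}

\subsection{The Interior of the Zero Entropy Region}

\begin{prop}
Every embedding $G\colon B\to B$ that is sufficiently $C^1$-close to $F_0$ has zero entropy.
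\end{prop}

\begin{proof}
Write $G=(G_1,G_2)$ and $I=[0.005,0.95]$. The map $T(x,y)=(G_2(x,y),y)$ is $C^1$-close to the identity, so it is an embedding whose image contains $I^2$. On $I^2$ we have $T\circ G\circ T^{-1}=F_\phi$, with $\phi$ $C^1$-close to $\phi_0$. Since $F_0^2(B)\subset[0.01,0.9]^2$, we also have $T(G^2(B))\subset I^2$. By Lemma~\ref{lem:entropy}, all recurrent points of $G$ are fixed.
\end{proof}

Together with Theorem~\ref{thm:main}, this answers question {\bf Q}.

\subsection{The Boundary of Chaos}

Proposition~\ref{prop:family} uses only~\eqref{eq:f0}, so we are free to insert other dynamics to the right of $I_3$. We quote the following fact from~\cite{GST}; see also~\cite[Section 1 and Theorem 4.1]{LM}. For small $b>0$ there is a parameter $\gamma(b)$ at which the H\'enon map $(X,Y)\mapsto(\gamma-X^2-bY,X)$ is infinitely renormalisable, has zero entropy, and is a limit of H\'enon maps with positive entropy. As $b\to0$ it tends to the Feigenbaum parameter $1.401\ldots$

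\begin{prop}
For small $b$, the maps $F_0$ and $F_t$ in the proof of Theorem~\ref{thm:main} can be chosen to have periodic orbits of every period $2^n$, and to be limits of maps with positive entropy.
\end{prop}

\begin{proof}
Extend~\eqref{eq:f0} so that $f_0(0)=0.02$, so that $f_0'>0$ and $f_0(x)>x$ on $[0,0.6]$, and so that
\[
f_0(x)=0.98-5\alpha(x-0.78)^2\quad\text{on }[0.6,1],
\]
where $1.3\le\alpha\le1.5$. This map is unimodal: its only fixed point has multiplier $1-\sqrt{1+4\alpha}<-1$. Define $F_0$ and $F_t$ as before. They map $B$ into itself, and they map $\{x\ge0.6\}$ into $K=[0.6,1]^2$.

In the coordinates $X=5\alpha(x-0.78)$, $Y=5\alpha(y-0.78)$, their common restriction to $K$ is the H\'enon map with $\gamma=\alpha(1-3.9b)$. Choose $\alpha$ so that $\gamma=\gamma(b)$. The square $K$ is a neighbourhood of $[\gamma-\gamma^2,\gamma]^2$. So for small $b$ it contains all the recurrent points of this and nearby H\'enon maps, apart from one fixed point.

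An orbit of $F_0$ or $F_t$ that never enters $K$ eventually stays in $[0,0.6]^2$, where Lemma~\ref{lem:entropy} applies. Hence all recurrent points outside $K$ are fixed, and the entropy is that of the restriction to $K$. This is zero, and it becomes positive under arbitrarily small perturbations. The rest of the proof of Theorem~\ref{thm:main} is unchanged.
\end{proof}

\subsection{Polynomial Examples}

We return to the map $F_0$ of Subsection~\ref{subsect:initial}.

\begin{prop}
In Theorem~\ref{thm:main}, the map omitted by the family can be taken to be polynomial, with all its periodic orbits hyperbolic.
\end{prop}

\begin{proof}
First, Proposition~\ref{prop:palis}, and with it Theorem~\ref{thm:nofull}, remains true if the common subarc is replaced by subarcs $A^s\subset W^s(q)$ and $A^u\subset W^u(p)$ that touch at an interior point $z$ without crossing. Indeed, let $w\to z$ along the common normal, so that both $\dist(w,A^s)$ and $\dist(w,A^u)$ are asymptotic to $|w-z|$. On one half of the normal, every short path from $w$ to $A^u$ meets $A^s$. This property is topological, so $\dist(w',H(A^s))\le\dist(w',H(A^u))$. On the other half the reverse inequality holds. Hence the limits~\eqref{eq:exponent} for $A^s$ and $A^u$ are equal.

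Now choose $\sigma$ in~\eqref{eq:family} so that its maximum over $J_j$ is $j$ and is attained only in the interior of $J_j$. Then~\eqref{eq:stairs} touches $S_j$ without crossing. Fix $t^*\in(0,\tau)^d$ and put $g(x)=\phi_{t^*}(x,x)-x$. All periodic points are fixed, by Lemma~\ref{lem:entropy}. At a fixed point $(x,x)$ the determinant lies in $(0,1)$, and the characteristic polynomial is positive at $-1$ and equals $-g'(x)$ at $1$. So the point is hyperbolic exactly when $g'(x)\ne0$.

The segments $U,S_1,\dots,S_d$ meet the diagonal only at $p,q_1,\dots,q_d$. Take a smooth $\kappa\ge0$ on $B$ that vanishes near these segments, and is positive on the diagonal except on short intervals where $g'\neq0$. By Sard's theorem, $-g(x)/\kappa(x,x)$ has an arbitrarily small regular value $\rho$. Then $\phi_{t^*}+\rho\kappa$ gives a map with only hyperbolic fixed points. Put
\[
\psi_{s,t}=\phi_t+\rho\kappa+\sum_j s_j\kappa_j(x),
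\]
where $\kappa_j$ is a smooth function supported in $I_2$, equal to $1$ on $J_j$ and to $0$ on the other $J_i$. Restrict $(s,t)$ to a small closed ball $D$ about $(0,t^*)$, on which the fixed points stay hyperbolic.

For maps near this family, the relevant pieces of $W^u(p)$ and $W^s(q_j)$ are graphs over $y\in J_j$ that depend continuously on the map. Let $Q_j$ be the maximum of their difference, and let
\[
R=(Q_1,\dots,Q_d,\ \mu(q_1)-1,\dots,\mu(q_d)-1).
\]
On the family itself $R(s,t)=(s,t)$. The function $\psi_{s,t}$ is affine in $(s,t)$. Replace its $2d+1$ coefficients by polynomials that are $C^\infty$-close to them. The fixed points stay hyperbolic, the maxima stay interior, and $R$ stays uniformly close to the identity of $D$. By Brouwer's theorem, $R(D)$ contains $(0,t)$ for all $t$ near $t^*$. For each such $t$ we get a polynomial map in which $W^u(p)$ touches each $W^s(q_j)$ without crossing, and $\mu(q_j)=1+t_j$. Conclude as in the proof of Theorem~\ref{thm:main}.
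\end{proof}

\appendix
\section{Tangency Families and Full Families}\label{sect:full}

Here we show that a family with few parameters misses almost all values of the invariants.

\begin{thm}\label{thm:nofull}
Let $G_a$ be a $k$-parameter family of area-contracting embeddings, and let $d\ge k+2$. There is a set $\mathcal N\subset\RR^d$ of measure zero with the following property. If an area-contracting embedding $F$ has a saddle $p$ connected to saddles $q_1,\dots,q_d$, and $F$ is conjugate to some $G_a$, then
\[
(\log\mu(q_1),\dots,\log\mu(q_d))\in\mathcal N .
\]
\end{thm}

\begin{proof}
Let $Z$ be the set of tuples $(a,z_1,\dots,z_d)$ in which each $z_j$ is a saddle of $G_a$. By the implicit function theorem, $Z$ is a $k$-dimensional $C^1$ submanifold of $\RR^{k+2d}$. The map
\[
M\colon Z\to\RR^d,\qquad M(a,z_1,\dots,z_d)=(\log\mu(z_1),\dots,\log\mu(z_d))
\]
is $C^1$, because the eigenvalues of a saddle are simple. The set $\mathcal N=\{\theta M(\zeta):\theta>0,\ \zeta\in Z\}$ is a $C^1$ image of a manifold of dimension $k+1<d$, so it has measure zero.

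Suppose $F$ is conjugate to $G_a$. By Proposition~\ref{prop:palis}, the tuple $\zeta=(a,q_1',\dots,q_d')$ lies in $Z$, and $(\log\mu(q_j))_j=\theta M(\zeta)$ with $\theta=\log\lambda(p)/\log\lambda(p')>0$.
\end{proof}

\begin{rmk}
Area contraction of $G_a$ is used only to obtain $\lambda<1\le\mu$ at $p'$ and the $q_j'$. It can be replaced by the assumption that these points are hyperbolic.
\end{rmk}

\begin{rmk}
The appendix of~\cite{HMT} speaks of families that are merely continuous in the $C^2$-topology, whereas its introduction asks for $C^1$-families. The second convention is the one needed, since Theorem~\ref{thm:main} is false under the first. To see this, consider for $n\ge2$ the maps $F_\phi$ such that $|\phi|_{C^2}\le n$, $D^2\phi$ is $n$-Lipschitz, and $1/n\le-\partial_y\phi\le1-1/n$. They form a compact convex subset of $C^2$, which is a continuous image of an interval by the Hahn--Mazurkiewicz theorem. These sets increase with $n$. So a single continuous one-parameter family passes through every area-contracting H\'enon-like map.
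\end{rmk}

\end{document}
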